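\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hC}{\widehat{\mathbb{C}}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{On the Hardy number and Painlev\'e's problem for Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a domain on the Riemann sphere and let $H^p(D)$ be the space of holomorphic functions $f$ on $D$ such that $|f|^p$ has a harmonic majorant. We solve Painlev\'e's problem for these spaces when $0<p<1/2$: the space $H^p(D)$ contains a non-constant function if and only if it contains a M\"obius map. Thus the removable sets are described by a single integral of the equilibrium measure, and the critical exponent is determined by the Hardy numbers of the M\"obius images of $D$. The criterion fails for every $p\ge1/2$. For subsets of a line it holds for all $p<1$, which completes the description of their removability for all exponents. As applications, we show that a compact set is removable for all Hardy spaces exactly when its Green function is H\"older continuous at none of its points, we construct sets of dimension $p$ that are removable for $H^p$, and we compute the critical exponent of a family of Julia sets.
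\end{abstract}

\maketitle

\section{Introduction}\label{int}

A basic question of function theory, going back to Painlev\'e, is which plane domains carry non-constant holomorphic functions of a given class. For bounded functions it was answered by Tolsa \cite{Tol}. Here we consider it for the Hardy spaces of Parreau \cite{Par} and Rudin \cite{Rud}. If $D$ is a domain on the Riemann sphere $\hC$ and $0<p<+\infty$, then $H^p(D)$ consists of the holomorphic functions $f$ on $D$ for which $|f|^p$ has a harmonic majorant. These spaces decrease as $p$ increases. After a M\"obius transformation we may suppose that
\[D=\hC\setminus K,\qquad K\subset\C\ \text{compact}.\]
We set $\|f\|_p=U(\infty)^{1/p}$, where $U$ is the least harmonic majorant of $|f|^p$. The set $K$ is called \emph{removable for $H^p$} if $H^p(D)$ contains only constants.

Polar sets are removable for every $H^p$ \cite{Par}, \cite{Rud}. Heins \cite{Hei} classified Riemann surfaces by their Hardy spaces, and plane domains were studied by Hejhal \cite{Hej}, Kobayashi \cite{Kob} and Hasumi \cite{Has}. In particular, Hasumi proved that different exponents have different removable sets. For $p\ge1$, a compact subset of a line is removable if and only if it has zero length (see \cite{Hej}, and \cite{Bj1} for other curves). For $p<1$ the closest earlier results are due to Bj\"orn \cite{Bj2}: a removable set has Hausdorff dimension at most $p$, and there are removable linear Cantor sets of dimension greater than $0.4p$. To our knowledge, no characterization of the removable sets was known for any finite $p$, and none was known for $p<1$ even on a line.

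A much narrower question is whether the identity function belongs to $H^p(\Omega)$, where $\Omega\subset\C$ is a domain. This holds exactly when every holomorphic map from the unit disk into $\Omega$ lies in the classical space $H^p$. It leads to Hansen's \emph{Hardy number} \cite{Han},
\[{\rm h}(\Omega)=\sup\big(\{0\}\cup\{p>0:\ \text{the identity belongs to }H^p(\Omega)\}\big).\]
Ess\'en \cite{Ess} and Kim and Sugawa \cite{Kim} expressed this number through harmonic measure, and Betsakos and Cruz-Zamorano \cite{BC} through the Green function. For simply connected domains, where ${\rm h}(\Omega)\ge1/2$, Karafyllia expressed it through hyperbolic distance \cite{Kar1} and characterized, within a class of comb domains, those whose Hardy number is infinite \cite{Kar2}.

We prove that, below the exponent $1/2$, the narrow question settles the general one. From now on $K$ is non-polar and $D=\hC\setminus K$ is connected. We denote by $\omega$ the equilibrium measure of $K$, which is the harmonic measure of $D$ at $\infty$, and by
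\[G(z)=\int\log|z-\zeta|\,d\omega(\zeta)-\log\capa K,\qquad z\in\C,\]
the Green function. For $a\in\partial K$, the equality $G(a)=0$ means that $a$ is regular for the Dirichlet problem.

\begin{theorem}\label{main}
Let $0<p<1/2$. The following are equivalent.
\begin{enumerate}
\item[(i)] $H^p(D)$ contains a non-constant function.
\item[(ii)] $1/(z-a)\in H^p(D)$ for some $a\in K$.
\item[(iii)] There is a point $a\in K$ such that $G(a)=0$ and
\[\int\frac{d\omega(\zeta)}{|\zeta-a|^p}<+\infty.\]
\end{enumerate}
Moreover, there is a constant $C_p$, depending only on $p$, such that every $f\in H^p(D)$ with $f(z)=1/z+O(|z|^{-2})$ at $\infty$ satisfies
\begin{equation}\label{quant}
\inf_{a\in K}\Big\|\frac1{z-a}\Big\|_p\le C_p\|f\|_p.
\end{equation}
\end{theorem}

The content of the theorem is the implication (i)$\Rightarrow$(ii). Tolsa's theorem says that analytic capacity is attained, up to a constant factor, by Cauchy transforms of positive measures. Inequality (\ref{quant}) says that for $H^p$, $p<1/2$, a single point mass suffices.

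For $a\in K$, let $D_a\subset\C$ be the image of $D$ under $z\mapsto1/(z-a)$. Let ${\rm p}(D)$ be the supremum of the exponents for which $K$ is not removable, with $\sup\emptyset=0$.

\begin{corollary}\label{hardy}
We have
\[\min\{{\rm p}(D),1/2\}=\min\Big\{\sup_{a\in K}{\rm h}(D_a),\,1/2\Big\}.\]
Furthermore, $K$ is removable for all $H^p$, $p>0$, if and only if there are no $a\in K$ and $\varepsilon>0$ such that $G(z)=O(|z-a|^\varepsilon)$ as $z\to a$.
\end{corollary}

The M\"obius maps also locate all the singularities that a function in $H^p(D)$ can have.

\begin{corollary}\label{ext}
Let $0<p<1/2$ and let $S$ be the closure of the set of points $a$ that satisfy {\rm (iii)}. Then every $f\in H^p(D)$ extends holomorphically to $\hC\setminus S$.
\end{corollary}

Next, we show that the range of exponents in Theorem \ref{main} is exact, even if point masses are replaced by arbitrary measures.

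\begin{theorem}\label{sharp}
There is a compact set $K$ such that $\bigcap_{p<+\infty}H^p(D)$ contains a non-constant function, whereas $H^{1/2}(D)$ contains no non-constant rational function and no non-zero Cauchy transform of a complex measure on $K$.
\end{theorem}

For this set, (i) holds and (ii) fails for every $p\in[1/2,+\infty)$. We do not characterize the removable sets in that range in general. On a line, however, the criterion remains valid up to the exponent $1$, where the known criterion of zero length takes over.

\begin{theorem}\label{line}
If $K\subset\R$, then {\rm (i)}, {\rm (ii)} and {\rm (iii)} are equivalent for every $p\in(0,1)$.
\end{theorem}

We give two applications. The first replaces the number $0.4p$ in Bj\"orn's theorem by $p$, and so shows that his upper bound is attained. The second gives sets whose critical exponent can be written down.

\begin{theorem}\label{dim}
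For every $p\in(0,1)$ there is a compact set $K\subset\R$ of Hausdorff dimension $p$ that is removable for $H^p$.
\end{theorem}

\begin{theorem}\label{julia}
Let $c\ge4$. The Julia set of $z^2-c$ is removable for $H^p$ if and only if
\[p\ge\frac{\log2}{\log(\sqrt{1+4c}-1)}.\]
\end{theorem}

\begin{remark}
By a theorem of Burkholder \cite{Bur}, condition (ii) says that for some $a\in K$ the exit time of Brownian motion from $D_a$ has a finite moment of order $p/2$.
\end{remark}

\begin{remark}
Carleson and Totik \cite{CT} proved the following for a compact set $K$ that omits a cone with vertex at $a\in K$. We have $G(z)=O(|z-a|^\varepsilon)$ for some $\varepsilon>0$ if and only if, for some $\delta>0$, the integers $n\ge1$ with
\[\capa\big(K\cap\{2^{-n}\le|z-a|\le2^{-n+1}\}\big)\ge\delta2^{-n}\]
have positive lower density. Hence, by Corollary \ref{hardy}, a compact subset of $\R$ is removable for all Hardy spaces exactly when this density condition fails at each of its points.
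\end{remark}

Section \ref{pre} collects the facts we need about Green functions and Brownian motion. Theorem \ref{main} is proved in Section \ref{cond} and Theorem \ref{line} in Section \ref{real}. The remaining results are derived in Section \ref{cons}.

\section{Preliminary results}\label{pre}

We write $B(a,r)$ for the open disk with center $a$ and radius $r$. For standard potential theory we refer to \cite{Ran}.

\subsection{Removability}
Removability is a local property (see \cite{Hej}, \cite{Bj1}): if a compact set $K'$ is removable for $H^p$ and $V\supset K'$ is a domain, then every $f\in H^p(V\setminus K')$ extends holomorphically to $V$.

We call $f\in H^p(D)$ \emph{normalized} if $f(z)=1/z+O(|z|^{-2})$ at $\infty$. If $H^p(D)$ contains a non-constant function $g$, then it contains a normalized one. Indeed, write $g(z)-g(\infty)=bz^{-k}+\cdots$ with $b\ne0$. The function $f=b^{-1}z^{k-1}(g-g(\infty))$ has the required expansion and satisfies $|f|\le C(1+|g|)$ on $D$.

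\subsection{The norm of a M\"obius map}
The function $G$ is subharmonic and non-negative in $\C$, and it vanishes on $K$ outside a polar set. Let $N(a,r)$ be its mean value on $\partial B(a,r)$. Jensen's formula gives
\begin{equation}\label{jensen}
N(a,r)=G(a)+\int\log^+\frac r{|\zeta-a|}\,d\omega(\zeta).
\end{equation}
For $a\in K$ we set
\[\Phi_D(a)=p^2\int_0^{+\infty}N(a,r)\,\frac{dr}{r^{1+p}}.\]
The next lemma is essentially known; compare \cite{BC}.

\begin{lemma}\label{norm}
Let $p>0$ and $a\in K$. Then $1/(z-a)\in H^p(D)$ if and only if $\Phi_D(a)<+\infty$, and in this case $\|1/(z-a)\|_p^p=\Phi_D(a)$. Moreover, $\Phi_D(a)=\int|\zeta-a|^{-p}d\omega(\zeta)$ if $G(a)=0$, and $\Phi_D(a)=+\infty$ otherwise.
\end{lemma}

\begin{proof}
The function $s(z)=|z-a|^{-p}$ is subharmonic in $D$, it vanishes at $\infty$, and $\Delta s=p^2|z-a|^{-p-2}$. By the Riesz decomposition theorem, $s$ has a harmonic majorant if and only if $\frac1{2\pi}\int_DG\,\Delta s\,dA$ is finite, and this number is then the value at $\infty$ of the least harmonic majorant. In polar coordinates it equals $\Phi_D(a)$. The last statement follows from (\ref{jensen}), since $p^2\int_0^{+\infty}\log^+(r/t)\,r^{-1-p}dr=t^{-p}$.
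\end{proof}

Thus (ii) and (iii) are equivalent for every $p$, and they imply (i). The point $a$ will be found by averaging.

\begin{lemma}\label{aver}
Let $D_n\ni\infty$ be domains, regular for the Dirichlet problem, that increase to $D$, and let $\omega_n$ be their harmonic measures at $\infty$. Suppose that $\mu$ is a probability measure on $K$ and that, for every $n$,
\[\iint|\zeta-a|^{-p}\,d\omega_n(\zeta)\,d\mu(a)\le M.\]
Then $\Phi_D(a)\le M$ for some $a$ in the support of $\mu$.
\end{lemma}

\begin{proof}
The Green functions of $D_n$ vanish on $K$ and increase to $G$ almost everywhere. So $\int\Phi_{D_n}d\mu\le M$ by Lemma \ref{norm}, and $\Phi_{D_n}\uparrow\Phi_D$ on $K$. By monotone convergence, $\int\Phi_D\,d\mu\le M$.
\end{proof}

In particular, if $K$ carries a probability measure $\mu$ whose potential $\int|z-a|^{-p}d\mu(a)$ is bounded, then (ii) holds at a point of the support of $\mu$. By Frostman's lemma, this applies to every compact subset of $K$ of dimension greater than $p$.

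\subsection{The Brownian maximal function}
Let $Z_t$ be Brownian motion on the sphere and $\tau$ its exit time from $D$. It starts at $\infty$ unless a subscript indicates otherwise. We use only quantities that do not depend on the time parametrization. As in \cite{BGS}, for a function $u\ge0$ on $D$ we set $u^*=\sup_{t<\tau}u(Z_t)$.

\begin{lemma}\label{doob}
If $f\in H^p(D)$ is not identically zero, then there is a positive harmonic function $u$ on $D$ such that $|f|\le u^{2/p}$ and $\EE\big[(u^*)^2\big]\le4\|f\|_p^p$.
\end{lemma}

\begin{proof}
Let $U$ be the least harmonic majorant of $|f|^p$. Since $\sqrt U$ is a superharmonic majorant of $|f|^{p/2}$, the least harmonic majorant $u$ of $|f|^{p/2}$ exists and $u^2\le U$. If $\tau'$ is the exit time from a relatively compact subdomain of $D$ containing $\infty$, Doob's inequality gives
\[\EE\Big[\sup_{t\le\tau'}u(Z_t)^2\Big]\le4\,\EE\big[u(Z_{\tau'})^2\big]\le4U(\infty).\]
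We let the subdomain increase to $D$.
\end{proof}

\subsection{Some integrals}
For $0<p<1$ we have
\begin{equation}\label{cos}
\int_0^{+\infty}\frac{\log|1-t|}{t^{1+p}}\,dt=\frac\pi p\cot\pi p,\qquad
\int_0^{+\infty}\frac{\log(1+t)}{t^{1+p}}\,dt=\frac{\pi}{p\sin\pi p}.
\end{equation}
These are the identities behind the classical $\cos\pi\rho$ theorem (see \cite[Chapter 6]{Hay2}). The first integral is positive exactly when $p<1/2$. For $0<p<1$ and $T\ge0$ we also have
\begin{equation}\label{hed}
\int_0^{+\infty}\min\{1,Tr\}\,\frac{dr}{r^{1+p}}=\frac{T^p}{p(1-p)}.
\end{equation}
We use this in the manner of Hedberg \cite{Hed}: if a probability measure $\mu$ satisfies $\mu(B(\zeta,r))\le Tr$ for all $r>0$, then
\begin{equation}\label{hed2}
\int\frac{d\mu(a)}{|\zeta-a|^p}=p\int_0^{+\infty}\mu(B(\zeta,r))\,\frac{dr}{r^{1+p}}\le\frac{T^p}{1-p}.
\end{equation}

\section{A necessary and sufficient condition}\label{cond}

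The proof of Theorem \ref{main} rests on two lemmas. The first attaches to $f$ a positive measure on $K$. It is a weighted combination of Painlev\'e's length estimate with the Hahn--Banach proof of Frostman's lemma (see \cite[Chapter 8]{Mat}).

\begin{lemma}\label{measure}
Let $f$ be holomorphic in $D$ with $f(z)=1/z+O(|z|^{-2})$ at $\infty$. There is a probability measure $\mu$ on $K$ such that
\[\mu(V)\le\frac1{2\pi}\int_{\partial V}|f|\,|dz|\]
whenever $V$ is a disk or a bounded polygonal Jordan domain with $\partial V\subset D$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the vector space of real, compactly supported Lipschitz functions on $\C$ that are locally constant in some neighborhood of $K$. On $\mathcal F$ consider the seminorm
\[Q(\varphi)=\frac1{2\pi}\int_D|f|\,|\nabla\varphi|\,dA.\]
We claim that $\min_K\varphi\le Q(\varphi)$. We may suppose that $\lambda=\min_K\varphi>0$. Then $\psi=\min\{\varphi,\lambda\}$ has compact support and equals $\lambda$ near $K$. For large $R$, Green's formula applied to $(\lambda-\psi)f$ gives
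\[-\int_Df\,\bar\partial\psi\,dA=\frac\lambda{2i}\int_{|z|=R}f\,dz=\pi\lambda.\]
Since $|\bar\partial\psi|=|\nabla\psi|/2\le|\nabla\varphi|/2$ almost everywhere, the claim follows.

The functions $\varphi|_K-Q(\varphi)-s$, with $\varphi\in\mathcal F$ and $s\ge0$, form a convex cone in the space of real continuous functions on $K$. By the claim, this cone is disjoint from the open cone of strictly positive functions. A functional that separates the two cones is a non-zero positive measure $\mu$, and we normalize it to have mass $1$. Then $\int\varphi\,d\mu\le Q(\varphi)$ for all $\varphi\in\mathcal F$. It remains to take $\varphi(z)=(1-\dist(z,V)/\varepsilon)^+$ and let $\varepsilon\to0$.
\end{proof}

To use this measure we need circles in $D$ on which $f$ is under control. No geometric assumption provides them. The second lemma shows that for $p<1/2$ they nevertheless exist, and that they account for a fixed share of the integral in (iii).

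\begin{lemma}\label{circles}
For every $p\in(0,1/2)$ there are constants $A$ and $C$, depending only on $p$, with the following property. Let $u$ be a positive harmonic function on $D$, let $a\in K$, and set
\[R(a)=\Big\{r>0:\ \partial B(a,r)\subset D\ \text{ and }\max_{\partial B(a,r)}u\le A\min_{\partial B(a,r)}u\Big\}.\]
Let $\Omega\ni\infty$ be a domain bounded by finitely many disjoint analytic Jordan curves, with $\overline\Omega\subset D$, and let $\nu$ be its harmonic measure at $\infty$. Then
\[\int\frac{d\nu(\zeta)}{|\zeta-a|^p}\le C\int_{R(a)}\nu(B(a,r))\,\frac{dr}{r^{1+p}}.\]
\end{lemma}

\begin{proof}
We may suppose that $a=0$. The number $I=\int|\zeta|^{-p}d\nu(\zeta)$ is finite, because $0\notin\overline\Omega$. Let $g$ be the Green function of $\Omega$ with pole at $\infty$, extended by zero. It is Lipschitz and subharmonic in $\C$, and since $g(0)=0$,
\[g(z)=\int\log\Big|1-\frac z\zeta\Big|\,d\nu(\zeta).\]
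Let $m(r)\ge0$ and $M(r)$ be the minimum and the maximum of $g$ on $|z|=r$. Then
\[\int\log\Big|1-\frac r{|\zeta|}\Big|\,d\nu(\zeta)\le m(r)\le M(r)\le\int\log\Big(1+\frac r{|\zeta|}\Big)d\nu(\zeta).\]
Set $\kappa=(\pi/p)\cot\pi p>0$. By (\ref{cos}) and Fubini's theorem,
\begin{equation}\label{mM}
\int_0^{+\infty}m(r)\,\frac{dr}{r^{1+p}}\ge\kappa I,\qquad
\int_0^{+\infty}M(r)\,\frac{dr}{r^{1+p}}\le\frac{\kappa I}{\cos\pi p}.
\end{equation}

Step 1: We estimate the oscillation of $w=\log u$ by the logarithmic Caccioppoli inequality of Moser \cite{Mos}, with a test function built from $g$. In $D\cap\C$ we have $-\Delta w=|\nabla w|^2$. If $\psi$ is Lipschitz with compact support in $D\cap\C$, then
\[\int\psi^2|\nabla w|^2dA=2\int\psi\,\nabla\psi\cdot\nabla w\,dA,\]
and the Cauchy--Schwarz inequality gives $\int\psi^2|\nabla w|^2dA\le4\int|\nabla\psi|^2dA$.

Fix $R>0$ and take $\psi=\eta g$, where $\eta=1$ for $|z|\le2R$, $\eta=0$ for $|z|\ge4R$, and $\eta$ is linear in $|z|$ in between. Since $g$ is harmonic in $\Omega\cap\C$ and vanishes outside $\Omega$, we have $\int\nabla g\cdot\nabla(\eta^2g)\,dA=0$. Hence
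\[\int|\nabla\psi|^2dA=\int g^2|\nabla\eta|^2dA\le3\pi M(4R)^2.\]
Another application of the Cauchy--Schwarz inequality yields
\[\int_{\Omega\cap\{R<|z|<2R\}}g\,|\nabla w|\,dA\le\big(12\pi M(4R)^2\big)^{1/2}\big(3\pi R^2\big)^{1/2}=6\pi RM(4R).\]
If $m(r)>0$, the circle $|z|=r$ lies in $\Omega$, and we let $\ell(r)$ be the oscillation of $w$ on it. Then $\ell(r)\le\frac12\int_{|z|=r}|\nabla w|\,|dz|$. If $m(r)=0$, we set $\ell(r)=0$. It follows that
\[\int_R^{2R}m(r)\ell(r)\,dr\le3\pi RM(4R).\]
We multiply by $R^{-2-p}$ and integrate over $R>0$. Since $\int_{r/2}^rR^{-2-p}dR\ge\frac12r^{-1-p}$ and $4^p<2$, we obtain from (\ref{mM}) that
\[\int_0^{+\infty}m(r)\ell(r)\,\frac{dr}{r^{1+p}}\le12\pi\int_0^{+\infty}M(r)\,\frac{dr}{r^{1+p}}\le\frac{12\pi\kappa I}{\cos\pi p}.\]
Choose $A=\exp(24\pi/\cos\pi p)$. If $r\notin R(0)$, then either $m(r)=0$ or $\ell(r)>\log A$. So these radii contribute at most $\kappa I/2$ to the first integral in (\ref{mM}), and therefore
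\begin{equation}\label{good}
\int_{R(0)}m(r)\,\frac{dr}{r^{1+p}}\ge\frac{\kappa I}2.
\end{equation}

Step 2: We pass from $m$ to $\nu$. The minimum of $g$ on a circle is at most its mean. Hence, for every $\Lambda>0$,
\[m(r)\le\int\log^+\frac r{|\zeta|}\,d\nu(\zeta)\le\Lambda\,\nu(B(0,r))+\int\log^+\frac{re^{-\Lambda}}{|\zeta|}\,d\nu(\zeta).\]
The integral of the last term against $r^{-1-p}dr$ over $(0,+\infty)$ equals $p^{-2}e^{-\Lambda p}I$. We choose $\Lambda$ so that $p^{-2}e^{-\Lambda p}\le\kappa/4$. Then (\ref{good}) gives the assertion with $C=4\Lambda/\kappa$.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{main}]
By Section \ref{pre}, it suffices to prove (\ref{quant}) for a normalized $f\in H^p(D)$. Let $u$ and $\mu$ be given by Lemmas \ref{doob} and \ref{measure}, and let $A$, $C$ and $R(a)$ be as in Lemma \ref{circles}. The set $\{(a,r):a\in K,\ r\in R(a)\}$ is Borel. For $\zeta\in\C$ we define
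\[u^\#(\zeta)=\sup\Big\{\min_{\partial B}u:\ B\text{ is a disk},\ \zeta\in B,\ \partial B\subset D\Big\},\]
and for $r>0$ we set
\[X(\zeta,r)=\{a\in K:\ |a-\zeta|<r,\ r\in R(a)\}.\]

Choose in $X(\zeta,r)$ a maximal set of points $a_j$ with mutual distances at least $r$. A comparison of areas shows that there are at most nine such points. The disks $B_j=B(a_j,r)$ cover $X(\zeta,r)$, and each of them contains $\zeta$. Since $r\in R(a_j)$, Lemma \ref{measure} gives
\[\mu(B_j)\le r\max_{\partial B_j}|f|\le r\Big(A\min_{\partial B_j}u\Big)^{2/p}\le r\big(Au^\#(\zeta)\big)^{2/p}.\]
Therefore
\begin{equation}\label{X}
\mu(X(\zeta,r))\le\min\big\{1,\ 9r\big(Au^\#(\zeta)\big)^{2/p}\big\}.
\end{equation}

Now exhaust $D$ by domains $D_n\ni\infty$ of the kind considered in Lemma \ref{circles}. Let $\omega_n$ and $\tau_n$ be their harmonic measures at $\infty$ and their exit times. By Lemma \ref{circles}, Fubini's theorem, (\ref{X}) and (\ref{hed}),
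\begin{align*}
\iint\frac{d\omega_n(\zeta)\,d\mu(a)}{|\zeta-a|^p}
&\le C\int\!\int_0^{+\infty}\mu(X(\zeta,r))\,\frac{dr}{r^{1+p}}\,d\omega_n(\zeta)\\
&\le\frac{9^pCA^2}{p(1-p)}\int(u^\#)^2\,d\omega_n.
\end{align*}
A path that starts at $\infty$ and ends in a disk $B$ has to cross $\partial B$. Hence $u^\#(Z_{\tau_n})\le u^*$, and Lemma \ref{doob} gives
\[\int(u^\#)^2\,d\omega_n=\EE\big[u^\#(Z_{\tau_n})^2\big]\le4\|f\|_p^p.\]
The resulting bound does not depend on $n$. So Lemmas \ref{aver} and \ref{norm} yield (\ref{quant}).
\end{proof}

\begin{remark}
The assumption $p<1/2$ was needed only to find the circles. Suppose that there is a constant $L$ such that every disk $B(a,r)$, $a\in K$, is surrounded by a polygonal Jordan curve of length at most $Lr$ whose distance from $K$ is at least $r/L$. Then (i), (ii) and (iii) are equivalent for all $p<1$. Indeed, if $B(Z_{\tau_n},r)$ contains a point $a\in K$, then the Brownian path has crossed the curve that surrounds $B(a,2r)$. By Harnack's inequality, $u\le C(L)u^*$ on this curve. So Lemma \ref{measure} gives $\mu(B(Z_{\tau_n},r))\le C(L,p)\,r\,(u^*)^{2/p}$ for all $r$, and we conclude by (\ref{hed2}) and Lemmas \ref{doob} and \ref{aver}.
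\end{remark}

\section{Subsets of the real line}\label{real}

On a line, a weak type inequality provides suitable circles at all scales. However, Harnack's inequality may fail on them, and so we need a different maximal function. We call $v$ \emph{symmetric} if $v(\bar z)=v(z)$, and for $x\in\R$ we set
\[\mathcal Mv(x)=\sup_{y>0}v(x+iy).\]
In the next two lemmas, $c$ and $C$ denote positive absolute constants.

\begin{lemma}\label{cross}
Let $K\subset\R$ have zero length and let $v$ be a symmetric positive harmonic function on $D$. For all $x\in\R$ and $r>0$ there is $\rho\in[r,2r]$ such that $\partial B(x,\rho)\subset D$ and $v\le Cv(x+ir)$ on $\partial B(x,\rho)$.
\end{lemma}

\begin{proof}
We may suppose that $x=0$, $r=1$ and $v(i)=1$. For $t\in[-2,2]$, let $V(t)$ be the supremum of $v$ over the truncated cone $\{z:|\re z-t|\le\im z,\ 0<\im z\le2\}$. Consider the Herglotz representation of $v$ in the upper half-plane. The linear term and the part of the measure outside $[-10,10]$ contribute at most $C$ to $V$. The rest of the measure has mass at most $C$. By the weak type inequality for the non-tangential maximal function, there is an absolute constant $C_0$ such that the set $\{t\in[-2,2]:V(t)>C_0\}$ has length less than $1$. So we can choose $\rho\in[1,2]$ with $\pm\rho\notin K$ and $V(\pm\rho)\le C_0$. The two cones at $\pm\rho$ cover the open upper half of $\partial B(0,\rho)$. The assertion follows by symmetry and continuity.
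\end{proof}

The comparison of exit probabilities in the following proof is a variant of a lemma of Benedicks \cite{Ben}.

\begin{lemma}\label{max}
Let $E\subset\R$ be a finite union of non-degenerate compact intervals. Let $\nu$ be the harmonic measure of $\Omega=\hC\setminus E$ at $\infty$ and $\sigma$ the exit time from $\Omega$. If $v$ is a symmetric positive harmonic function on $\Omega$, then
\[\int(\mathcal Mv)^2\,d\nu\le C\,\EE\Big[\sup_{t<\sigma}v(Z_t)^2\Big].\]
\end{lemma}

\begin{proof}
Fix $\lambda>0$ and a compact subset $F$ of the open set $\{\mathcal Mv>\lambda\}$. We can cover $F$ by finitely many intervals $I_j=(x_j-r_j,x_j+r_j)$ with $v(x_j+ir_j)>\lambda$, so that no point lies in more than two of them. By Harnack's inequality and symmetry, there is an absolute constant $c_0>0$ such that $H=\{z\in\Omega:v(z)>c_0\lambda\}$ contains all the sets
\[W_j=\{z:|z-x_j|\le4r_j,\ |\im z|\ge r_j/2\}.\]
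Let $\mathcal H$ be the event that $Z$ visits $H$ before time $\sigma$. We claim that
\begin{equation}\label{claim}
\nu(I_j)\le C\,\PP(\mathcal H,\ Z_\sigma\in I_j).
\end{equation}
Summing over $j$ then gives $\nu(F)\le2C\,\PP(\sup_{t<\sigma}v(Z_t)>c_0\lambda)$. The lemma follows by taking the supremum over $F$ and integrating against $2\lambda\,d\lambda$.

To prove (\ref{claim}), we may suppose that $I_j=(-1,1)$. Set
\[h(z)=\PP_z(Z_\sigma\in I_j),\qquad k(z)=\PP_z(\mathcal H,\ Z_\sigma\in I_j).\]
The function $h$ is symmetric, and it is non-negative and harmonic in the upper half-plane. Extended by zero to $E\setminus[-1,1]$, it is subharmonic in $\C\setminus[-1,1]$. For $0<y\le5$, the Poisson formula and Harnack's inequality give
\[\frac1\pi\int_{\R}\frac{h(t+iy)}{1+t^2}\,dt\le h(i+iy)\le Ch(i).\]
Hence $\int_{B(0,5)}h\,dA\le Ch(i)$, and the sub-mean value property shows that
\begin{equation}\label{carl}
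h(z)\le Ch(i)\qquad\text{for }1.9\le|z|\le4.
\end{equation}
Also, on $W_j$ we have $k=h\ge c\,h(i)$.

We show that $h(z)\le Ck(z)$ for all $z=x+iy\in\Omega$ with $|z|=3$. This is clear if $|y|\ge1/2$. Otherwise $z\in B(x,1)\subset\{1.9\le|w|\le4\}$. Start Brownian motion at $z$ and stop it when it leaves $B(x,1)\setminus E$. Let $q_1$ be the probability that it stops on $\partial B(x,1)$, and $q_2$ the probability that it stops at a point $w$ with $|\im w|\ge1/2$. The harmonic polynomial $(\im w)^2-(\re w-x)^2$ is non-negative at $z$ and non-positive on $\R$. On $\partial B(x,1)$ it is at most $1$, and it is at most $-1/2$ where $|\im w|<1/2$. Therefore
\[0\le q_2-\tfrac12(q_1-q_2),\qquad\text{that is,}\qquad q_1\le3q_2.\]
By the strong Markov property and (\ref{carl}), we have $h(z)\le Cq_1h(i)$ and $k(z)\ge c\,q_2h(i)$. So $h(z)\le Ck(z)$.

Finally, the strong Markov property at the first hitting time of the circle $|z|=3$ gives $h(\infty)\le Ck(\infty)$, which is (\ref{claim}).
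\end{proof}

\begin{proof}[Proof of Theorem \ref{line}]
We have to show that (i) implies (ii). If $K$ has positive length, then its dimension exceeds $p$, and (ii) holds by the observation after Lemma \ref{aver}. So suppose that $K$ has zero length and that $f\in H^p(D)$ is normalized. Let $u$ and $\mu$ be given by Lemmas \ref{doob} and \ref{measure}, and set $v(z)=u(z)+u(\bar z)$. Then $|f|\le v^{2/p}$ and, by symmetry, $\EE[(v^*)^2]\le16\|f\|_p^p$. Lemmas \ref{measure} and \ref{cross} show that
\[\mu(B(x,r))\le2r\big(C\,\mathcal Mv(x)\big)^{2/p}\qquad(x\in\R,\ r>0).\]
By (\ref{hed2}), we obtain $\int|x-a|^{-p}d\mu(a)\le C_p\,\mathcal Mv(x)^2$.

Let $D_n$ be the complement of $\{x\in\R:\dist(x,K)\le1/n\}$, and let $\omega_n$ be its harmonic measure at $\infty$. Lemma \ref{max} gives
\[\iint\frac{d\omega_n(x)\,d\mu(a)}{|x-a|^p}\le C_p\int(\mathcal Mv)^2\,d\omega_n\le C_p'\|f\|_p^p.\]
Now (ii) follows from Lemmas \ref{aver} and \ref{norm}.
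\end{proof}

\section{Consequent results}\label{cons}

We begin with the two corollaries of Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{hardy}]
The identity belongs to $H^p(D_a)$ if and only if $1/(z-a)\in H^p(D)$. So the formula follows from Theorem \ref{main}.

If $G(z)=O(|z-a|^\varepsilon)$, then $\Phi_D(a)<+\infty$ for $p<\varepsilon$, and $K$ is not removable for these $p$. Conversely, suppose that $K$ is not removable for some $H^p$. We may take $p<1/2$. By Theorem \ref{main}, $\Phi_D(a)<+\infty$ for some $a\in K$. Since $N(a,r)$ increases with $r$, we have $pN(a,r)\le\Phi_D(a)r^p$. As $G$ is non-negative and subharmonic, Poisson's formula gives $G(z)\le3N(a,2|z-a|)=O(|z-a|^p)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ext}]
Let $b\in K\setminus S$, and take a closed disk centered at $b$ that is disjoint from $S$. By the observation after Lemma \ref{aver}, the part of $K$ in this disk has dimension at most $p<1$. Hence some smaller circle about $b$ does not meet $K$. Let $K'$ be the part of $K$ inside this circle. Its complement is a domain containing $D$. So no function $1/(z-a)$ with $a\in K'$ belongs to $H^p(\hC\setminus K')$. Thus $K'$ is removable, by Theorem \ref{main} or because it is polar, and $f$ extends across $K'$.
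\end{proof}

For Theorems \ref{dim} and \ref{julia} we apply Theorem \ref{line} to Julia sets. Let $P$ be a real polynomial of degree $d\ge2$ and let $I$ be a compact interval. Suppose that $P^{-1}(I)$ consists of $d$ disjoint subintervals of $I$ on which $|P'|>1$. We write $P^n$ for the iterates of $P$. The Julia set is then the Cantor set $J=\bigcap_nP^{-n}(I)$.

\begin{lemma}\label{series}
For $0<p<1$, the set $J$ is removable for $H^p$ if and only if
\[\sum_{n=0}^{+\infty}d^{-n}|(P^n)'(a)|^p=+\infty\qquad\text{for every }a\in J.\]
\end{lemma}

\begin{proof}
By Brolin's theorem \cite{Bro}, the equilibrium measure of $J$ gives mass $d^{-n}$ to each component of $P^{-n}(I)$. Also, the Green function vanishes on $J$. Suppose that $\zeta,a\in J$ lie in the same component of $P^{-n}(I)$ but in different components of $P^{-n-1}(I)$. Then $|P^n(\zeta)-P^n(a)|$ is bounded above and below. By the bounded distortion property of expanding maps, $|\zeta-a|$ is comparable to $|(P^n)'(a)|^{-1}$. For fixed $a$, these points $\zeta$ form a set of measure $d^{-n}-d^{-n-1}$. So the integral in (iii) is comparable to the series, and Theorem \ref{line} applies.
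\end{proof}

\begin{proof}[Proof of Theorem \ref{dim}]
Let $T_d(\cos\theta)=\cos d\theta$ be the Chebyshev polynomial of degree $d\ge12$. Take $P=2d^{1/p-1}T_d$ and $I=[-1,1]$. The set $P^{-1}(I)$ consists of $d$ disjoint subintervals of $I$, on which $|\cos d\theta|\le1/2$. There we have
\[|P'(\cos\theta)|=2d^{1/p}\,\frac{|\sin d\theta|}{\sin\theta}\ge d^{1/p}.\]
By Lemma \ref{series}, the Julia set $J_d$ of $P$ is removable for $H^p$. On at least $d/2$ of the intervals we have $\sin\theta\ge1/2$, and hence $|P'|\le4d^{1/p}$. The standard lower bound for attractors of iterated function systems \cite[Chapter 9]{Fal} gives
\[\dim J_d\ge\frac{\log(d/2)}{\log(4d^{1/p})}\longrightarrow p\qquad(d\to+\infty).\]

Let $K_d\subset(2^{-d},2^{-d+1})$ be an affine copy of $J_d$ of diameter at most $\exp(-2^d)$, and set $K=\{0\}\cup\bigcup_{d\ge12}K_d$. Since removability is local, $1/(z-a)\notin H^p(D)$ for $a\ne0$. By Wiener's criterion the origin is irregular, so $1/z\notin H^p(D)$ by Lemma \ref{norm}. Theorem \ref{line} shows that $K$ is removable. Its dimension is at least $p$ by construction, and at most $p$ because it is removable.
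\end{proof}

\begin{proof}[Proof of Theorem \ref{julia}]
Let $P(z)=z^2-c$. Its fixed points are $\beta=(1+\sqrt{1+4c})/2>5/2$ and $\alpha=1-\beta$. We have $c-\beta=\beta^2-2\beta>\beta/2$, and so Lemma \ref{series} applies with $I=[-\beta,\beta]$. Set
\[\lambda=|P'(\alpha)|=\sqrt{1+4c}-1>2.\]
We prove that $|(P^n)'(a)|\ge\delta\lambda^n$ for all $a\in J$ and all $n$, with a fixed $\delta>0$. Since $|(P^n)'(\alpha)|=\lambda^n$, it then follows from Lemma \ref{series} that, for $p<1$, the set $J$ is removable exactly when $\lambda^p\ge2$. The case $p\ge1$ follows by monotonicity, because $\lambda>2$.

The inverse branch $g(y)=-\sqrt{c+y}$ is a decreasing contraction of $I$ with fixed point $\alpha$. Hence
\[\rho(y)=\prod_{k=1}^{+\infty}\frac{|\alpha|}{|g^k(y)|}\]
is a positive $C^1$ function on $I$, and $(\log\rho)'=-\sum_{k\ge1}(g^k)'/g^k$. In this sum, the term $-(g^k)'/g^k$ has the sign $(-1)^k$. With $x=g^k(y)$, the ratio of the absolute values of the terms of index $k+1$ and $k$ is
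\[\frac{|g'(x)|\,|x|}{|g(x)|}=\frac{|x|}{2(c-|x|)}\le\frac\beta{2(c-\beta)}<1.\]
So $\rho$ is decreasing. For $x\in J$ we have $g(P(x))=-|x|$, and therefore
\[|P'(x)|\,\rho(P(x))=2|x|\cdot\frac{|\alpha|}{|x|}\,\rho(-|x|)\ge\lambda\rho(x).\]
Iterating this inequality, we obtain the required bound with $\delta=\min\rho/\max\rho$.
\end{proof}

Finally, we construct the example for the exponents $p\ge1/2$. The idea is to hide the region where an entire function is large behind a dense array of removable sets.

\begin{proof}[Proof of Theorem \ref{sharp}]
There is a non-constant entire function $F$ that is bounded outside the half-strip $\Sigma=\{\re z\ge0,\ |\im z|\le\pi\}$ (see \cite[Chapter 4]{Hay1}). For $k\ge0$ we set
\[\Sigma_k=\Sigma\cap\{k\le\re z\le k+1\},\qquad M_k=1+\max_{\Sigma_k}|F|.\]
Let $J$ be the Julia set of $z^2-6$. It is non-polar, and by Theorem \ref{julia} it is removable for $H^{1/2}$.

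Let $n_{-1}\le n_0\le n_1\le\cdots$ be positive integers, to be chosen below. For $k\ge-1$, divide the rectangle $[k,k+1]\times[-5,5]$ into squares of side $1/n_k$. At the center of each square place a translated and dilated copy of $J$ whose diameter is half the side. The copies are disjoint and form a locally finite family. Let $E$ be their union. Since $E$ is closed and has zero length, $\Omega=\C\setminus E$ is a domain.

Step 1: We choose the $n_k$ so that $F\in H^p(\Omega)$ for every $p<+\infty$. Because $J$ is non-polar, scaling shows that there is $\theta<1$ with the following property. Brownian motion started anywhere in one of the closed squares, of side $s$, moves to distance $2s$ from its starting point without hitting $E$ with probability at most $\theta$.

Start Brownian motion at $-3$ and let $\sigma$ be its exit time from $\Omega$. To reach $\Sigma_k$, it must first come to a point $w$ at distance $1/2$ from $\Sigma_k$ and then reach $\partial B(w,1/2)$. This disk is covered by squares of side at most $1/n_{k-1}$. To reach its boundary, the motion has to make at least $\lfloor n_{k-1}/4\rfloor$ successive displacements of length $2/n_{k-1}$, each starting in the disk. By the strong Markov property,
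\[\PP_{-3}(Z\text{ hits }\Sigma_k\text{ before time }\sigma)\le\theta^{\lfloor n_{k-1}/4\rfloor}.\]
We choose $n_{k-1}$ so large that the right-hand side is at most $(2M_k)^{-k}$. Then, for every $p$,
\[\EE_{-3}\Big[\sup_{t<\sigma}|F(Z_t)|^p\Big]\le\sup_{\C\setminus\Sigma}|F|^p+\sum_{k=0}^{+\infty}2^{-k}M_k^{p-k}<+\infty.\]
So the integrals of $|F|^p$ against the harmonic measures at $-3$ of an exhaustion of $\Omega$ are bounded. This means that $F\in H^p(\Omega)$.

Step 2: We show that every non-constant $f\in H^{1/2}(\Omega)$ is a transcendental entire function. It is entire, because each copy of $J$ is removable. The map $w\mapsto-w^2$ sends the half-plane $\re w>2$ into the complement of $\{\re z\ge-1,\ |\im z|\le5\}$, and hence into $\Omega$. If $f$ were a non-constant polynomial, then $|f(-w^2)|^{1/2}\ge\delta|w|$ for some $\delta>0$ and all large $w$. But a positive harmonic function on this half-plane is integrable against $dt/(1+t^2)$ along the line $w=3+it$. So $|f(-w^2)|^{1/2}$ would have no harmonic majorant, which is a contradiction.

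Step 3: Let $K$ be the image of $E\cup\{\infty\}$ under $z\mapsto1/(z+3)$. By Step 1, the function $F(1/z-3)$ belongs to $H^p(D)$ for every $p<+\infty$. By Step 2, every non-constant function in $H^{1/2}(D)$ is holomorphic in $\hC\setminus\{0\}$ and has an essential singularity at $0$. In particular, it is not rational.

Suppose that the Cauchy transform of a complex measure $\nu$ on $K$ belongs to $H^{1/2}(D)$. Since $K$ has zero area, this transform agrees almost everywhere with a function that is holomorphic off the origin. Taking the distributional $\bar\partial$ derivative, we see that $\nu$ is concentrated at $0$. Its transform is then rational, and so $\nu=0$.
\end{proof}

\end{document}
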